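\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Weighted inequalities involving any number of Hardy-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the inequality
\[
\|T'_m\cdots T'_1f\|_{L^q(\nu)}\le C\,\|T_n\cdots T_1f\|_{L^p(\mu)},\qquad f\ge0,
\]
in which every operator has the form $g\mapsto\|k(x,\cdot)g\|_{L^r}$ with its own kernel, exponent and measure. The numbers $n,m$, the exponents in $(0,\infty]$ and the $\sigma$-finite measures are arbitrary. The kernels need only be totally positive of order two up to a constant, as the Hardy, Copson, Oinarov and Laplace kernels are. One formula estimates the best constant for all exponents. For one Hardy operator on each side, it replaces the seven cases of a theorem of Gogatishvili and \"Unver by a single integral condition.
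\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal M^+$ denote the Borel functions from $\R$ to $[0,\infty]$. A measure will always be a $\sigma$-finite Borel measure on $\R$, and $\|\cdot\|_{p,\mu}$ is the quasi-norm of $L^p(\mu)$. Given $D\ge1$, we call a Borel function $k\colon\R^2\to[0,\infty)$ a \emph{$D$-kernel} if
\begin{equation}\label{TP}
k(y,s)\,k(x,t)\le D\,k(x,s)\,k(y,t)\qquad\text{whenever } x\le y,\ s\le t.
\end{equation}
For $D=1$ this is total positivity of order two \cite{Ka}. The basic examples are the Hardy kernel $\chi_{\{s\le x\}}$ and the Copson kernel $\chi_{\{s\ge x\}}$, multiplied by any weights in $x$ and in $s$.

A \emph{chain} of length $n\ge0$ consists of exponents $p_0,\dots,p_n\in(0,\infty]$, measures $\mu_0,\dots,\mu_n$ and $D$-kernels $k_1,\dots,k_n$. It determines
\[
T_ig(x)=\|k_i(x,\cdot)\,g\|_{p_{i-1},\mu_{i-1}},\qquad \|f\|_X=\|T_n\cdots T_1f\|_{p_n,\mu_n}.
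\]
Let $\|\cdot\|_Y$ come from a second chain, of length $m$, with exponents $q_j$, measures $\nu_j$ and $D$-kernels $l_j$, where $\nu_0=\mu_0=:\lambda$. The aim of this paper is to estimate the least constant $C$ for which
\begin{equation}\label{main}
\|f\|_Y\le C\|f\|_X\qquad\text{for all $f\in\mathcal M^+$ with $\|f\|_X<\infty$.}
\end{equation}

With one Hardy operator on each side, \eqref{main} is an embedding between weighted Ces\`aro spaces. It can be written as
\begin{equation}\label{ces}
\bigg(\int_a^b\bigg(\int_a^t f^rv\bigg)^{\frac qr}u(t)\,dt\bigg)^{\frac1q}\le C\bigg(\int_a^b\bigg(\int_a^t f\bigg)^pw(t)\,dt\bigg)^{\frac1p}.
\end{equation}
\"Unver \cite{Un} treated $r\le q$. Gogatishvili and \"Unver \cite[Theorem~2.1]{GU} characterized \eqref{ces} for all finite exponents and a.e.\ positive weights, in seven cases. The Copson--Ces\`aro embedding was studied in \cite{CGMP,GPU}, and both characterizations have since been transferred to local Morrey-type spaces \cite{GSU}.

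Longer chains have been handled one configuration at a time. Two operators on the left and none on the right appear in \cite{GMPTU1,GU2,KP}, and with Oinarov kernels in \cite{PS}. Embeddings between $G\Gamma$ spaces involve two operators on each side. They were characterized in \cite{GMPTU2} when, in our notation, $p_2\le q_2$, and the other case was left open there. For a single linear operator, criteria are known for Oinarov kernels \cite{Oi} and Hardy--Steklov operators \cite{HS}. For the Laplace transform, Bloom \cite{Bl} gave a criterion when one weight is doubling; see also \cite{SU}.

We characterize \eqref{main} for every pair of chains. This covers all the inequalities just listed, along with infinite exponents, degenerate weights and sequence spaces. To our knowledge, no criterion was available for chains of arbitrary length, or for a general kernel satisfying \eqref{TP}.

Cutting a norm into blocks and then returning to integrals is the idea of the blocking technique \cite{GE} and of the discretization method \cite{GP,GPU,GU}. What is new here is the choice of blocks. We measure how much the images of two point masses overlap after $i$ operators, using a version of the Hellinger affinity from statistics. Condition \eqref{TP} forces this overlap to decay geometrically.

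The results are stated in Section~\ref{S2}. Section~\ref{S3} contains lemmas on a single kernel, Section~\ref{S4} the block decomposition of a chain, and Section~\ref{S5} the proofs of the main results.

Throughout, $0\cdot\infty=0$ and $1/\infty=0$. The symbols $\wedge,\vee$ denote minimum and maximum. The constants in $\lesssim$ and $\approx$ depend only on the parameters named in the theorem being proved.

\section{Main results}\label{S2}

For $0\le i\le n$ put $\|g\|_{X_i}=\|T_n\cdots T_{i+1}g\|_{p_n,\mu_n}$. Let
\[
\varphi(s)=\|k_1(\cdot,s)\|_{X_1}\quad(\varphi=1\text{ if }n=0),\qquad S_X=\{0<\varphi<\infty\}.
\]
For $1\le i\le n$ and $s,t\in S_X$ define
\[
K_i^s=\frac{T_i\cdots T_2\,[k_1(\cdot,s)]}{\varphi(s)},\qquad \rho_i(s,t)=\Big\|\sqrt{K_i^sK_i^t}\Big\|_{X_i}.
\]
Empty products of operators are the identity, and $\|K_i^s\|_{X_i}=1$. All these functions are Borel by Tonelli's theorem. The corresponding objects for the second chain are $Y_j,\psi,S_Y,L_j^s,\sigma_j$.

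Let $\kappa$ be the minimum of $1$ and all the exponents. Fix $M\ge1$ such that every $\omega\in\{\rho_i,\sigma_j\}$ satisfies
\begin{equation}\label{submult}
\omega(s,u)\le M\,\omega(s,t)\,\omega(t,u),\qquad s\le t\le u.
\end{equation}
We show in Section~\ref{S4} that $M=(4\max\{n,m,1\})^{1/(2\kappa)}D^{1/2}$ is always admissible. Put $\eps=1/(2M)$, $P_0(x)=Q_0(x)=\emptyset$, and
\begin{gather*}
P_i(x)=\{s\in S_X:\rho_i(x,s)\ge\eps\},\qquad Q_j(x)=\{s\in S_Y:\sigma_j(x,s)\ge\eps\},\\
S=S_X\cap S_Y,\qquad Z=\{\varphi=0<\psi\}\cup\{\varphi<\infty=\psi\},\qquad \frac1{\theta_{ij}}=\Big(\frac1{q_j}-\frac1{p_i}\Big)_+.
\end{gather*}
On $S$ let $h=\psi/\varphi$ if $q_0\le p_0$. If $p_0<q_0$, let $h(s)=\lambda(\{s\})^{1/q_0-1/p_0}\psi(s)/\varphi(s)$, which is infinite off the atoms of $\lambda$.

For Borel sets $B\subset S$ define $N_{00}(B)=\|h\chi_B\|_{\theta_{00},\lambda}$ and, recursively,
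\begin{align}
\Phi_{ij}^B(x)&=\max\big\{N_{i-1,j}(B\cap P_i(x)),\,N_{i,j-1}(B\cap Q_j(x))\big\},\notag\\
N_{ij}(B)&=\sup_\Lambda\|\Phi^B_{ij}\|_{\ell^{\theta_{ij}}(\Lambda)}.\label{rec}
\end{align}
A term with index $-1$ is omitted. The supremum is over finite sets $\Lambda\subset B$ such that $y\notin P_i(x)\cup Q_j(x)$ for distinct $x,y\in\Lambda$. If $p_i\le q_j$, then $N_{ij}(B)$ is simply $\sup_B\Phi^B_{ij}$.

\begin{thm}\label{T1}
For any two chains, \eqref{main} holds with a finite constant if and only if $\lambda(Z)=0$ and $N_{nm}(S)<\infty$. In that case
\[
C\approx N_{nm}(S),
\]
with constants depending only on $n,m,D,M,\kappa$.
\end{thm}

In particular, the constants stay bounded when exponents approach each other or tend to infinity. The sets $\Lambda$ can be eliminated in favour of integrals. Below, the norm of a supremum of functions means the supremum of the norms of maxima of finitely many of them.

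\begin{thm}\label{T2}
Let $p_1,\dots,p_n<\infty$. Theorem~\ref{T1} remains true, with constants depending also on the exponents, if for $\theta=\theta_{ij}<\infty$ formula \eqref{rec} is replaced by
\begin{equation}\label{rec2}
N_{ij}(B)=\Big\|\sup_{x\in B'}\Phi_{ij}^B(x)^{\frac\theta{p_i}}K_i^x\Big\|_{X_i}^{\frac{p_i}\theta}+\Big\|\sup_{x\in B\setminus B'}\Phi_{ij}^B(x)^{\frac\theta{q_j}}L_j^x\Big\|_{Y_j}^{\frac{q_j}\theta}.
\end{equation}
Here $B'=\{x\in B:\sup Q_j(x)\le\sup P_i(x)\}$. If $i=0$, then $B'=\emptyset$ and the first term is omitted. If $j=0$, then $B'=B$ and the second term is omitted.
\end{thm}

For \eqref{ces} there is a simpler form. Let $u,v,w$ be measurable, positive and finite a.e.\ on $(a,b)$. Put $\W(x)=\int_x^bw$, $\U(x)=\int_x^bu$, and
\begin{gather*}
P(x)=\{s:4^{-p}\le\W(s)/\W(x)\le4^p\},\qquad Q(y)=\{s:4^{-q}\le\U(s)/\U(y)\le4^q\},\\
V(x,y)=\W(x)^{-\frac1p}\,\U(y)^{\frac1q}\,\big\|v^{\frac1r}\big\|_{L^{r/(1-r)}(P(x)\cap Q(y))},\\
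\tau(x)=\frac1{\U(x)\W(x)}\bigg(\frac{w(x)}{\W(x)}\int_x^b\W u+\frac{u(x)}{\U(x)}\int_x^b\U w\bigg).
\end{gather*}
A density in the subscript of a norm stands for the measure with that density.

\begin{thm}\label{T3}
Let $0<r\le1$ and $0<p,q<\infty$, and let $\W,\U$ be finite on $(a,b)$. Put $\frac1\alpha=(\frac1q-1)_+$, $\frac1\beta=(\frac1r-\frac1p)_+$ and $\frac1\theta=(\frac1q-\frac1p)_+$. The least constant in \eqref{ces} satisfies
\[
C\approx\Big\|\,x\mapsto\|V(x,\cdot)\|_{\alpha,\,u/\U}+\|V(\cdot,x)\|_{\beta,\,w/\W}\Big\|_{\theta,\tau},
\]
with constants depending only on $p,q,r$.
\end{thm}

If $\W$ is finite and $\U$ is not, then \eqref{ces} fails, because $\lambda(Z)>0$. Our last statement concerns the Laplace transform and needs no doubling assumption.

\begin{cor}\label{Lap}
Let $1\le p\le\infty$, $\frac1p+\frac1{p'}=1$ and $0<q<\infty$. Let $\lambda,\nu$ be measures on $(0,\infty)$ such that $\psi(s)=(\int e^{-qst}d\nu(t))^{1/q}\in(0,\infty)$ for $s>0$. Put
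\[
\Psi(x)=\|\psi\chi_{Q_1(x)}\|_{p',\lambda},\qquad Q_1(x)=\big\{s>0:\psi(x)\psi(s)\le4\,\psi(\tfrac{x+s}2)^2\big\}.
\]
Up to constants depending only on $p,q$, the norm of $f\mapsto\int e^{-st}f(s)\,d\lambda(s)$ from $L^p(\lambda)$ to $L^q(\nu)$ is $\sup_{x>0}\Psi(x)$ if $p\le q$, and
\[
\bigg(\int\sup_{x>0}\frac{\Psi(x)^\theta e^{-qxt}}{\psi(x)^q}\,d\nu(t)\bigg)^{\frac1\theta}\qquad\text{if }\ \frac1\theta=\frac1q-\frac1p>0.
\]
\end{cor}

\begin{rem}
Condition \eqref{TP} holds with $D=1$ for $e^{xs}$, for $g(x-s)$ with $g$ log-concave, and for $\chi_{\{\xi(x)\le s\le\zeta(x)\}}$ with $\xi,\zeta$ non-decreasing. It also holds for Oinarov kernels, which vanish for $s>x$ and satisfy $c^{-1}k(x,s)\le k(x,t)+k(t,s)\le c\,k(x,s)$ for $s\le t\le x$. Indeed, for $s\le t\le x\le y$,
\[
k(y,s)k(x,t)\le c\,k(y,t)k(x,t)+c\,k(t,s)k(x,t)\le(c^2+c^3)\,k(x,s)k(y,t).
\]
Inequalities for non-increasing functions are covered by inserting $g\mapsto\operatorname{ess\,sup}_{s\ge x}g(s)$ at the start of both chains. Thus Theorem~\ref{T2} with $n=m=2$ characterizes the $G\Gamma$ embeddings of \cite{GMPTU2} for all exponents.
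\end{rem}

\begin{rem}
Condition \eqref{TP} cannot simply be dropped. Take $n=0$, $m=1$, $p_0=q_1=2$, $q_0=1$, Lebesgue measures, and $l_1(x,s)=(1+x-s)^{-1}\chi_{\{s\le x\}}$. Then $\psi=1$ and $\sigma_1(s,t)\to0$ as $|s-t|\to\infty$, so $N_{01}(\R)<\infty$ for every choice of $\eps>0$. Yet convolution with a non-integrable non-negative function is unbounded on $L^2$.

When some $p_i=\infty$ with $i\ge1$, we obtain only the form \eqref{rec} of the criterion. We do not determine the exact value of $C$.
\end{rem}

\section{Background material and basic lemmas}\label{S3}

Replace $f$ and all kernels by their $\kappa$-th powers and divide all exponents by $\kappa$. Then $C$, $D$, $M$, $\varphi$, $\psi$, $K_i^s$, $L_j^s$, $\rho_i$, $\sigma_j$ are replaced by their $\kappa$-th powers. If we do the same to $\eps$, the sets $P_i(x),Q_j(x)$ are unchanged and the quantity $N_{ij}$ in \eqref{rec} becomes $N_{ij}^\kappa$. So \emph{in Sections~\ref{S3} and~\ref{S4} we assume that all exponents are at least $1$}, and about $\eps$ we use only that $M\eps$ is a fixed number less than $1$.

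A \emph{function norm} is a monotone, subadditive, positively homogeneous map $\|\cdot\|\colon\mathcal M^+\to[0,\infty]$ with the Fatou property: $g_l\uparrow g$ implies $\|g_l\|\uparrow\|g\|$. Each $\|\cdot\|_{X_i}$ is a function norm. Homogeneity extends to the scalar $\infty$. The arithmetic--geometric mean inequality gives $\|\sqrt{gg'}\|^2\le\|g\|\|g'\|$ when both norms are finite. Since $gg'=(g\wedge g')(g\vee g')$,
\begin{equation}\label{minsqrt}
\tfrac12\|\sqrt{gg'}\|^2\le\|g\wedge g'\|\le\|\sqrt{gg'}\|\le1\qquad\text{if }\|g\|=\|g'\|=1.
\end{equation}

\begin{defi}
For $A\ge0$ we write $G\preceq_AH$ if $G(y)H(x)\le A\,G(x)H(y)$ whenever $x\le y$.
\end{defi}

For $A=1$ this is the likelihood ratio order. Condition \eqref{TP} says that $k(\cdot,s)\preceq_Dk(\cdot,t)$ for $s\le t$.

In this section $k$ satisfies \eqref{TP}, $Tg(x)=\|k(x,\cdot)g\|_{p,\mu}$, and $\|\cdot\|$ is a function norm for which $t\mapsto\|k(\cdot,t)\|$ is Borel. We allow $k$ to take the value $\infty$; finiteness of kernels is used only in Lemma~\ref{null}(ii). The first lemma is a variant of the composition formula for totally positive kernels \cite{Ka}.

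\begin{lem}\label{order}
{\rm(i)} If $G\preceq_AH$, then $TG\preceq_{A+D}TH$.

{\rm(ii)} If $g=0$ on $(t,\infty)$, then $Tg\preceq_Dk(\cdot,t)$. If $g=0$ on $(-\infty,t)$, then $k(\cdot,t)\preceq_DTg$.
\end{lem}

\begin{proof}
Let $x\le y$. The product $TG(y)\,TH(x)$ is the norm of $k(y,s)G(s)k(x,t)H(t)$ in $L^p(\mu\otimes\mu)$. For $t\le s$ this function is at most $A\,k(x,t)G(t)k(y,s)H(s)$. For $s\le t$ it is at most $D\,k(x,s)G(s)k(y,t)H(t)$. The triangle inequality gives (i). For (ii), multiply \eqref{TP} by $g(s)$ and take the norm in $s$, or by $g(t)$ and take the norm in $t$.
\end{proof}

\begin{lem}
If $G\preceq_Ag\preceq_AH$, then
\begin{gather}
\|g\|\,(G\wedge H)\le A\,\|G\vee H\|\,g,\qquad \|G\wedge H\|\,g\le A\,\|g\|\,(G\vee H),\label{sand}\\
\|\sqrt{GH}\|\,\|g\|\le2\sqrt A\,\|\sqrt{Gg}\|\,\|\sqrt{gH}\|.\label{hell}
\end{gather}
\end{lem}

\begin{proof}
If $y\le x$, then $G(x)g(y)\le A\,g(x)G(y)$. If $y\ge x$, then $H(x)g(y)\le A\,g(x)H(y)$. Hence, for all $x,y$,
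\begin{align*}
(G\wedge H)(x)\,g(y)&\le A\,g(x)\,(G\vee H)(y),\\
\sqrt{GH}(x)\,g(y)&\le\sqrt A\,\big(\sqrt{gH}(x)\sqrt{Gg}(y)+\sqrt{Gg}(x)\sqrt{gH}(y)\big).
\end{align*}
Taking the norm of the first inequality in $y$, or in $x$, gives \eqref{sand}. Taking the norm of the second in $x$ and then in $y$ gives \eqref{hell}.
\end{proof}

\begin{lem}\label{freeze}
Let $\|G\|,\|H\|\le1$ and $\|G\wedge H\|\ge\eta>0$. Suppose that $G\preceq_Dk(\cdot,t)\preceq_DH$ for all $t\in\Omega$, and put $\phi(t)=\|k(\cdot,t)\|$. If $g$ vanishes outside $\Omega$, then
\[
\frac\eta{2D}\|\phi g\|_{p,\mu}\le\|Tg\|\le\frac{2D}\eta\|\phi g\|_{p,\mu}.
\]
\end{lem}

\begin{proof}
By \eqref{sand}, for $t\in\Omega$ and all $x$,
\[
\frac1{2D}\,\phi(t)(G\wedge H)(x)\le k(x,t)\le\frac D\eta\,\phi(t)(G\vee H)(x).
\]
Multiply by $g(t)$, take the norm $\|\cdot\|_{p,\mu}$ in $t$, and then the norm $\|\cdot\|$ in $x$.
\end{proof}

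The next lemma is the key step. Ordered functions that are almost disjoint, but whose images under $T$ overlap, behave like the unit vectors of $\ell^p$, whatever the outer norm is.

\begin{lem}\label{key}
Put $\|g\|_*=\|Tg\|$. Let $A\ge1$, $0<\delta\le1$ and $\gamma=\delta/(8A)$. Suppose that $g_1,\dots,g_J$ satisfy $\|g_a\|_*=1$, $\|Tg_1\wedge Tg_J\|\ge\delta$, and
\[
g_a\preceq_Ag_b,\qquad\|g_a\wedge g_b\|_*\le\gamma^{b-a}\qquad(a<b).
\]
Then for all numbers $c_a\ge0$, with constants depending only on $D$ and $\delta$,
\[
\big\|\max_ac_ag_a\big\|_*\approx\Big\|\sum_ac_ag_a\Big\|_*\approx\|(c_a)\|_{\ell^p}.
\]
\end{lem}

\begin{proof}
We may assume that $J\ge3$. Let $\Omega=\{\max_ag_a>g_1\vee g_J\}$. Partition $\Omega$ into Borel sets $E_2,\dots,E_{J-1}$, and its complement into $E_1,E_J$, so that $g_a=\max_bg_b$ on $E_a$. Then
\begin{equation}\label{diag}
\|g_b\chi_{E_a}\|_*\le\gamma^{|a-b|},\qquad\text{and hence}\qquad\|g_a\chi_{E_a}\|_*\ge1-\frac{2\gamma}{1-\gamma}\ge\frac12.
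\end{equation}

Consider the intervals $\Omega^+=\bigcup_{x\in\Omega}[x,\infty)$ and $\Omega^-=\bigcup_{x\in\Omega}(-\infty,x]$. If $y\ge x\in\Omega$, there are $a>1$ and a number $c$ with $g_1(x)<c<g_a(x)$. Then
\[
c\,g_1(y)\le g_a(x)g_1(y)\le A\,g_1(x)g_a(y)\le Ac\,g_a(y).
\]
So $g_1\le A\sum_{a>1}g_1\wedge g_a$ on $\Omega^+$, and $\|g_1\chi_{\Omega^+}\|_*\le2A\gamma=\delta/4$. Symmetrically, $\|g_J\chi_{\Omega^-}\|_*\le\delta/4$.

Put $G=T(g_1\chi_{\R\setminus\Omega^+})$ and $H=T(g_J\chi_{\R\setminus\Omega^-})$. Since
\[
Tg_1\wedge Tg_J\le G\wedge H+T(g_1\chi_{\Omega^+})+T(g_J\chi_{\Omega^-}),
\]
we have $\|G\wedge H\|\ge\delta/2$. By Lemma~\ref{order}(ii), Lemma~\ref{freeze} applies. Thus $\|\cdot\|_*$ is equivalent on $\Omega$ to a weighted $L^p$ norm. Only two of the sets $E_a$ lie outside $\Omega$, so
\[
\|g\|_*\approx\big\|(\|g\chi_{E_a}\|_*)_{a=1}^J\big\|_{\ell^p}\qquad\text{for all }g\in\mathcal M^+.
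\]
If $\max_bc_bg_b\le g\le\sum_bc_bg_b$, then \eqref{diag} gives $c_a/2\le\|g\chi_{E_a}\|_*\le\sum_b\gamma^{|a-b|}c_b$. Young's inequality finishes the proof.
\end{proof}

\section{Discrete characterization and auxiliary results}\label{S4}

Results stated for the first chain apply equally to the second. Put $A=nD$, $P_{n+1}(z)=S_X$ and $Q_{m+1}(z)=S_Y$. By Lemma~\ref{order}(i), $K_i^s\preceq_AK_i^t$ for $s\le t$. By \eqref{hell}, $\rho_i$ satisfies \eqref{submult} with constant $2\sqrt A$. Undoing the rescaling gives the value of $M$ stated in Section~\ref{S2}.

\begin{defi}
An \emph{overlap function} on a Borel set $E$ is a symmetric Borel function $\omega\colon E^2\to[0,1]$ that equals $1$ on the diagonal and satisfies \eqref{submult}. Its \emph{balls} are the sets $R(x)=\{s\in E:\omega(x,s)\ge\eps\}$. A set $\Lambda\subset E$ is \emph{$\omega$-separated} if $\omega(x,y)<\eps$ for distinct $x,y\in\Lambda$.
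\end{defi}

Each $\rho_i$ is an overlap function, and so is the maximum of two overlap functions. Fix an integer $d\ge1$ with $M(M\eps)^d<\eps$. If $x_1<\dots<x_J$ are $\omega$-separated, then \eqref{submult} gives
\begin{equation}\label{decay}
\omega(x_a,x_b)\le(M\eps)^{|a-b|},\qquad R(x_a)\subset(x_{a-d},x_{a+d}).
\end{equation}
In the inclusion, $x_l=-\infty$ for $l<1$ and $x_l=\infty$ for $l>J$.

We shall twice use the following observation, valid for $1\le i\le n$.
\begin{itemize}
\item[($*$)] Each of the sets $P_i(z)\cap(-\infty,z]$ and $P_i(z)\cap[z,\infty)$ is covered by an increasing sequence of intervals $[s,u]$ with $\rho_i(s,u)\ge\eps$.
\end{itemize}
Indeed, take one endpoint equal to $z$ and the other in $P_i(z)$.

\begin{lem}\label{base}
If $f$ vanishes outside $P_1(z)$, then $\|f\|_X\approx\|\varphi f\|_{p_0,\lambda}$.
\end{lem}

\begin{proof}
The case $n=0$ is trivial. Otherwise, by ($*$) and the Fatou property, we may assume that $f$ vanishes outside an interval $[s,u]$ with $\rho_1(s,u)\ge\eps$. Apply Lemma~\ref{freeze} with the norm of $X_1$, $G=K_1^s$ and $H=K_1^u$. By \eqref{minsqrt} we can take $\eta=\eps^2/2$.
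\end{proof}

\begin{lem}\label{block}
Let $0\le i\le n$. Let $\omega$ be an overlap function on a subset of $S_X$, with $\omega\ge\rho_i$ if $i\ge1$. Let $x_1<\dots<x_J$ be $\omega$-separated, and let $f_a$ vanish outside $R(x_a)\cap P_{i+1}(z)$. Then
\[
\Big\|\sum_af_a\Big\|_X\lesssim\big\|(\|f_a\|_X)_a\big\|_{\ell^{p_i}}\lesssim\big\|\max_af_a\big\|_X,
\]
so the three quantities are equivalent.
\end{lem}

\begin{proof}
By \eqref{decay}, no point lies in more than $2d$ of the balls $R(x_a)$. So the case $i=0$ follows from Lemma~\ref{base}.

Let $i\ge1$. Both estimates pass to increasing limits. They also persist, with larger constants, when a bounded number of families $(f_a)$ are added. So if $i<n$, we may assume by ($*$) that all $f_a$ vanish outside one interval $[s',u']$ with $\rho_{i+1}(s',u')\ge\eps$. We may also assume that $c_a=\|f_a\|_X\in(0,\infty)$ for all $a$.

Put $\delta=\eps^2/(4A)$ and $\gamma=\delta/(8A)$, and fix an integer $e\ge2d$ with $4A(M\eps)^{e-2d}\le\gamma$. It suffices to treat the indices in one residue class modulo $e$. The functions $g_a=c_a^{-1}T_i\cdots T_1f_a$ have norm $1$ in $X_i$. We check that, numbered consecutively within the class, they satisfy the hypotheses of Lemma~\ref{key} with $\|\cdot\|_*=\|\cdot\|_{X_i}$.

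Let $b=a+le$ with $l\ge1$, and put $s=x_{a+d}$ and $u=x_{b-d}$. Then $s\le u$, $f_a=0$ on $[s,\infty)$, and $f_b=0$ on $(-\infty,u]$. In particular $f_a\preceq_0f_b$. By Lemma~\ref{order}, each function in the list $g_a,K_i^s,K_i^u,g_b$ is $\preceq_A$ every later one. Applying \eqref{hell} twice, with \eqref{minsqrt} and \eqref{decay}, we get
\[
\|g_a\wedge g_b\|_{X_i}\le2\sqrt A\,\big\|\sqrt{K_i^sg_b}\big\|_{X_i}\le4A\rho_i(s,u)\le4A(M\eps)^{le-2d}\le\gamma^l.
\]

If $i<n$, take $T=T_{i+1}$ and the outer norm of $X_{i+1}$. Lemma~\ref{order} gives $K_{i+1}^{s'}\preceq_ATg_a\preceq_AK_{i+1}^{u'}$. By \eqref{sand}, $2A\,Tg_a\ge K_{i+1}^{s'}\wedge K_{i+1}^{u'}$ for every $a$. By \eqref{minsqrt}, $\|Tg_a\wedge Tg_b\|_{X_{i+1}}\ge\delta$ for all $a,b$.

If $i=n$, take $k\equiv1$, $p=p_n$, $\mu=\mu_n$ and the supremum as the outer norm. Then $Tg_a\equiv1$, so the same lower bound holds.

In both cases Lemma~\ref{key} applies with $p=p_i$. It remains to note that $\|\sum f_a\|_X\le\|\sum c_ag_a\|_{X_i}$ and $\|\max f_a\|_X\ge\|\max c_ag_a\|_{X_i}$.
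\end{proof}

The next lemma lets us dispense with non-degeneracy assumptions.

\begin{lem}\label{null}
{\rm(i)} $\|f\|_X=0$ if and only if $\varphi f=0$ $\lambda$-a.e.

{\rm(ii)} If $\|f\|_X<\infty$, then $f=0$ $\lambda$-a.e.\ on $\{\varphi=\infty\}$.

{\rm(iii)} Every $\rho_i$-separated set is countable.
\end{lem}

\begin{proof}
We may assume that $n\ge1$. Let $\tilde\mu_n=\mu_n$. For $i<n$ let $\tilde\mu_i$ be the restriction of $\mu_i$ to $\{s:\|k_{i+1}(\cdot,s)\|_{X_{i+1}}>0\}$. Tonelli's theorem and downward induction on $i$ show that $\|g\|_{X_i}=0$ exactly when $g=0$ $\tilde\mu_i$-a.e. For $i=0$ this is (i).

For (ii), put $G_s=T_1(f\chi_{(-\infty,s]})$ and $H_s=T_1(f\chi_{[s,\infty)})$. For any Borel set $E$ and $\lambda$-a.e.\ $s\in E$, both $E\cap(-\infty,s]$ and $E\cap[s,\infty)$ have positive measure. Apply this to $E=\{s:k_1(x,s)f(s)>0\}$ for each $x$, and use Tonelli's theorem. For $\lambda$-a.e.\ $s$ with $f(s)>0$, we find that $(G_s\wedge H_s)(x)>0$ for $\mu_1$-a.e.\ $x$ with $k_1(x,s)>0$. If $\varphi(s)>0$, such an $x$ exists. Lemma~\ref{order}(ii) and \eqref{sand} then give
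\[
\varphi(s)\,(G_s\wedge H_s)(x)\le D\,\|f\|_X\,k_1(x,s)<\infty,
\]
so $\varphi(s)<\infty$.

For (iii), let $\Lambda$ be separated. Choose a maximal $\Lambda_0\subset\Lambda$ with $\rho_i(x,y)=0$ for distinct $x,y\in\Lambda_0$. The sets $\{K_i^x>0\}$, $x\in\Lambda_0$, have positive $\tilde\mu_i$-measure and null pairwise intersections. So $\Lambda_0$ is countable. Every $y\in\Lambda$ has $\rho_i(x,y)>0$ for some $x\in\Lambda_0$. By \eqref{decay}, for fixed $x\in\Lambda_0$ and $c>0$, only finitely many $y\in\Lambda$ have $\rho_i(x,y)>c$.
\end{proof}

For a Borel set $B\subset S$, let $C(B)\in[0,\infty]$ be the least constant in \eqref{main} for functions vanishing outside $B$. It is monotone and subadditive in $B$. We say that $B$ has \emph{type $(i,j)$} if $B\subset P_{i+1}(z)\cap Q_{j+1}(z')$ for some $z,z'$. Thus $S$ has type $(n,m)$.

For $(i,j)\ne(0,0)$ let $\omega_{ij}=\rho_i\vee\sigma_j$ on $S$, omitting a function with index $0$. Its balls are $R_{ij}(x)=S\cap(P_i(x)\cup Q_j(x))$. For a function $c\ge0$ on a set $E$ write
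\[
[c]_{\omega,\theta,E}=\sup\big\{\|c\|_{\ell^\theta(\Lambda)}:\Lambda\subset E\text{ finite and $\omega$-separated}\big\}.
\]

\begin{thm}\label{disc}
If $B$ has type $(i,j)\ne(0,0)$, then
\[
C(B)\approx\big[C(B\cap R_{ij}(\cdot))\big]_{\omega_{ij},\theta_{ij},B}.
\]
\end{thm}

\begin{proof}
Put $c(x)=C(B\cap R_{ij}(x))$. By H\"older's inequality and its converse, a diagonal map from $\ell^{p_i}$ to $\ell^{q_j}$ has norm equal to the $\ell^{\theta_{ij}}$ norm of its entries. Lemma~\ref{block} applies to both chains with $\omega=\omega_{ij}$.

Let $\Lambda\subset B$ be finite and separated, and let $0<c'_x<c(x)$; points with $c(x)=0$ can be ignored. By Lemma~\ref{null}(i), the two norms have the same null functions on $S$. So there are $f_x$ vanishing outside $B\cap R_{ij}(x)$ with $\|f_x\|_X=1$ and $\|f_x\|_Y\ge c'_x$. For all $t_x\ge0$,
\[
\|(c'_xt_x)\|_{\ell^{q_j}}\lesssim\Big\|\sum_xt_xf_x\Big\|_Y\le C(B)\Big\|\sum_xt_xf_x\Big\|_X\lesssim C(B)\,\|(t_x)\|_{\ell^{p_i}}.
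\]
This proves the lower bound for $C(B)$.

Now let $\Lambda$ be a maximal separated subset of $B$. Its balls cover $B$, and it is countable by Lemma~\ref{null}(iii). Let $f$ vanish outside $B$, with $\|f\|_X<\infty$, and put $f_x=f\chi_{R_{ij}(x)}$. For finite $F\subset\Lambda$,
\[
\big\|\max_{x\in F}f_x\big\|_Y\lesssim\big\|(c(x)\|f_x\|_X)\big\|_{\ell^{q_j}(F)}\le\|c\|_{\ell^{\theta_{ij}}(F)}\big\|(\|f_x\|_X)\big\|_{\ell^{p_i}(F)}\lesssim\|c\|_{\ell^{\theta_{ij}}(F)}\|f\|_X.
\]
Let $F$ increase to $\Lambda$ and use the Fatou property.
\end{proof}

The last lemma turns discrete sums back into integrals.

\begin{lem}\label{count}
Let $1\le i\le n$, $E\subset P_{i+1}(z)$ and $c\colon E\to[0,\infty]$. Then
\[
\Big\|\sup_{x\in E}c(x)K_i^x\Big\|_{X_i}\approx[c]_{\rho_i,p_i,E}.
\]
\end{lem}

\begin{proof}
Let $F\subset E$ be finite. Form a new chain with exponents $\infty,p_i,\dots,p_n$. Its measures are the counting measure on $F$ followed by $\mu_i,\dots,\mu_n$. Its first kernel is $K_i^s(x)$ for $s\in S_X$ and $0$ otherwise, and the others are $k_{i+1},\dots,k_n$. These kernels satisfy \eqref{TP} with constant $A$. The new $\varphi$ is $\chi_{S_X}$, the overlap functions are $\rho_i,\dots,\rho_n$, and the norm is $\|\max_{s\in F}f(s)K_i^s\|_{X_i}$.

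Go through $F$ in order of decreasing $c$, and keep a point unless it lies in $P_i(x)$ for some $x$ already kept. The kept points form a separated set $\Lambda$. Moreover, $F$ is partitioned into sets $F_x$, $x\in\Lambda$, with $x\in F_x\subset P_i(x)$ and $c\le c(x)$ on $F_x$. Lemmas~\ref{block} and~\ref{base}, applied to the new chain and the functions $c\chi_{F_x}$, give
\[
\Big\|\max_{s\in F}c(s)K_i^s\Big\|_{X_i}\approx\|c\|_{\ell^{p_i}(\Lambda)}.
\]
If $F$ is separated, then $\Lambda=F$. Taking the supremum over $F$ proves both estimates.
\end{proof}

\section{Proofs of the main results}\label{S5}

By the rescaling in Section~\ref{S3}, Theorem~\ref{disc} and Lemmas~\ref{base}, \ref{null} and~\ref{count} hold for all exponents. Also $C(B_1\cup B_2)\approx\max\{C(B_1),C(B_2)\}$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that \eqref{main} holds with $C<\infty$. Testing with $\chi_{\{\varphi=0\}}$ and using Lemma~\ref{null}(i), we get $\psi=0$ a.e.\ on $\{\varphi=0\}$. By Lemma~\ref{null}(iii), countably many sets $P_1(z)$ cover $S_X$. If $S_X\cap\{\psi=\infty\}$ had positive measure, it would therefore contain a set $E\subset P_1(z)$ of finite positive measure on which $\varphi$ is bounded. Lemmas~\ref{base} and~\ref{null}(ii) would give $\|\chi_E\|_X<\infty=\|\chi_E\|_Y$. Hence $\lambda(Z)=0$.

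Conversely, let $\lambda(Z)=0$ and $\|f\|_X<\infty$. By Lemma~\ref{null}(ii), $\psi f=0$ a.e.\ outside $S$. So $\|f\|_Y=\|f\chi_S\|_Y$, and $C=C(S)$.

It remains to prove, by induction on $i+j$, that
\begin{equation}\label{claim}
C(B)\approx N_{ij}(B)\qquad\text{for every $B$ of type $(i,j)$.}
\end{equation}
For type $(0,0)$, Lemma~\ref{base} shows that $C(B)$ is equivalent to the norm of multiplication by $\chi_B\psi/\varphi$ from $L^{p_0}(\lambda)$ to $L^{q_0}(\lambda)$. If $q_0\le p_0$, this norm is $N_{00}(B)$ by H\"older's inequality and its converse. If $p_0<q_0$, it is infinite unless $\lambda$ is purely atomic on $B$, and then it is the supremum of $h$ over the atoms in $B$. Again it equals $N_{00}(B)$.

Let $B$ have type $(i,j)\ne(0,0)$. If $i\ge1$, then $B\cap P_i(x)$ has type $(i-1,j)$. If $j\ge1$, then $B\cap Q_j(x)$ has type $(i,j-1)$. By the induction hypothesis,
\[
C(B\cap R_{ij}(x))\approx\max\{C(B\cap P_i(x)),\,C(B\cap Q_j(x))\}\approx\Phi_{ij}^B(x).
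\]
Theorem~\ref{disc} now gives \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The same induction applies once we show that the right-hand sides of \eqref{rec} and \eqref{rec2} are equivalent for $B$ of type $(i,j)$ and any function $\Phi\ge0$ in place of $\Phi^B_{ij}$.

Let $x_1<\dots<x_J$ be $\rho_i$-separated points of $B'$. By \eqref{decay}, $\sup Q_j(x_a)\le\sup P_i(x_a)\le x_{a+d}$. So the points with indices in one residue class modulo $d+1$ are $\omega_{ij}$-separated. The same holds for $\sigma_j$-separated points of $B\setminus B'$. Conversely, an $\omega_{ij}$-separated set is separated for both $\rho_i$ and $\sigma_j$. Therefore
\[
[\Phi]_{\omega_{ij},\theta,B}\approx[\Phi]_{\rho_i,\theta,B'}+[\Phi]_{\sigma_j,\theta,B\setminus B'}=\big[\Phi^{\theta/p_i}\big]_{\rho_i,p_i,B'}^{p_i/\theta}+\big[\Phi^{\theta/q_j}\big]_{\sigma_j,q_j,B\setminus B'}^{q_j/\theta}.
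\]
Here $q_j<\infty$ because $\theta<\infty$. Apply Lemma~\ref{count} to each term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume that the weights are Borel, positive and finite everywhere on $(a,b)$. Take $n=m=1$ and $(p_0,p_1,q_0,q_1)=(1,p,r,q)$. Let $\lambda,\mu_1,\nu_1$ have densities $1,w,u$ on $(a,b)$, and let $k_1(t,s)=\chi_{\{a<s\le t<b\}}$ and $l_1(t,s)=k_1(t,s)v(s)^{1/r}$. Then $S=(a,b)$, $Z=\emptyset$, and on $S$
\[
\varphi=\W^{\frac1p},\quad\psi=v^{\frac1r}\U^{\frac1q},\quad\rho_1(s,t)=\Big(\frac{\W(t)}{\W(s)}\Big)^{\frac1{2p}},\quad\sigma_1(s,t)=\Big(\frac{\U(t)}{\U(s)}\Big)^{\frac1{2q}}\quad(s\le t).
\]
We can take $M=1$, so that $P_1=P$ and $Q_1=Q$. By \eqref{claim}, $C(P(x)\cap Q(y))\approx V(x,y)$.

Let $\omega=\omega_{ij}$ be one of $\rho_1$, $\sigma_1$, $\rho_1\vee\sigma_1$. The function $\omega(s,t)$ is continuous, decreases strictly as $[s,t]$ grows, and tends to $0$ as $t\to b$. So $(a,b)$ is a union of consecutive intervals $I_k=[z_k,z_{k+1}]\cap(a,b)$ with $\omega(z_k,z_{k+1})=\frac12$. If $\omega(a+,\cdot)\equiv0$, construct them in both directions from any point. Otherwise $\omega(a+,t)\to1$ as $t\to a$, and we start from $z_0=a$.

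Put $\tau_{10}=w/\W$, $\tau_{01}=u/\U$ and $\tau_{11}=\tau$. We claim that $\int_{I_k}\tau_{ij}\approx1$. In the first two cases the integral is $p\log4$ or $q\log4$. In the third, $\Delta=\min\{\int_{I_k}w/\W,\int_{I_k}u/\U\}\approx1$. Let $\pi(x)=(\U(x)\W(x))^{-1}\int_x^b\W u$. Since $\U(x)\W(x)=\int_x^b(\W u+\U w)$, we have $0\le\pi\le1$ and
\[
\tau=\pi\frac w\W+(1-\pi)\frac u\U,\qquad\pi'=\pi\frac w\W-(1-\pi)\frac u\U.
\]
Thus $\tau\le2w/\W-\pi'$ and $\tau\le2u/\U+\pi'$, which give $\int_{I_k}\tau\le2\Delta+1$. Also $|\pi'|\le\tau$. So if $\int_{I_k}\tau<\frac14$, one of $\pi$ and $1-\pi$ is at least $\frac14$ throughout $I_k$, and $\int_{I_k}\tau\ge\Delta/4$. This proves the claim.

For $x\in I_k$ we have $I_k\subset R_{ij}(x)\subset I_{k-1}\cup I_k\cup I_{k+1}$, where a missing interval is empty. A separated set has at most one point in each $I_k$, and one point from every third interval gives a separated set. Hence, for $B$ of type $(i,j)$ and any Borel function $F\approx C(B\cap R_{ij}(\cdot))$, Theorem~\ref{disc} and the claim give
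\begin{equation}\label{cont}
C(B)\approx\big\|(C(B\cap I_k))_k\big\|_{\ell^{\theta_{ij}}}\approx\|F\|_{\theta_{ij},\tau_{ij}}.
\end{equation}
The sets $P(x)$ and $Q(x)$ have types $(0,1)$ and $(1,0)$, and $\theta_{01}=\alpha$, $\theta_{10}=\beta$. The function $V$ is lower semicontinuous, hence Borel. So \eqref{cont} gives
\[
C(P(x))\approx\|V(x,\cdot)\|_{\alpha,u/\U},\qquad C(Q(x))\approx\|V(\cdot,x)\|_{\beta,w/\W}.
\]
The sum of these is equivalent to $C(R_{11}(x))$. Apply \eqref{cont} once more, with $B=S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Lap}]
Take $n=0$, $m=1$ and $(p_0,q_0,q_1)=(p,1,q)$. Let $l_1(x,s)=e^{xs}\chi_{\{s>0\}}$, and let $\nu_1$ be the image of $\nu$ under $t\mapsto-t$. Then $\sigma_1(s,t)=\psi(\frac{s+t}2)/\sqrt{\psi(s)\psi(t)}$. The function $\psi$ is log-convex, so
\[
\psi(\tfrac{s+u}2)\,\psi(t)\le\psi(\tfrac{s+t}2)\,\psi(\tfrac{t+u}2),\qquad s\le t\le u.
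\]
Hence $M=1$ is admissible and $\Phi_{01}^S=\Psi$. The assertion follows from Theorem~\ref{T2}. The supremum may be read pointwise, since the supremum of a family of continuous functions is that of a countable subfamily.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} S.~Bloom, Hardy integral estimates for the Laplace transform, \emph{Proc. Amer. Math. Soc.} 116 (1992), 417--426.

\bibitem{CGMP} M.~Carro, A.~Gogatishvili, J.~Mart\'in and L.~Pick, Weighted inequalities involving two Hardy operators with applications to embeddings of function spaces, \emph{J. Operator Theory} 59 (2008), 309--332.

\bibitem{GMPTU1} A.~Gogatishvili, Z.~Mihula, L.~Pick, H.~Tur\v cinov\'a and T.~\"Unver, Weighted inequalities for a superposition of the Copson operator and the Hardy operator, \emph{J. Fourier Anal. Appl.} 28 (2022).

\bibitem{GMPTU2} A.~Gogatishvili, Z.~Mihula, L.~Pick, H.~Tur\v cinov\'a and T.~\"Unver, Embeddings between generalized weighted Lorentz spaces, arXiv:2210.12988.

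\bibitem{GP} A.~Gogatishvili and L.~Pick, Discretization and anti-discretization of rearrangement-invariant norms, \emph{Publ. Mat.} 47 (2003), 311--358.

\bibitem{GPU} A.~Gogatishvili, L.~Pick and T.~\"Unver, Weighted inequalities involving Hardy and Copson operators, \emph{J. Funct. Anal.} 283 (2022); arXiv:2203.00596.

\bibitem{GSU} A.~Gogatishvili, Y.~Sawano and T.~\"Unver, On weighted local Morrey-type and complementary local Morrey-type spaces, arXiv:2608.01722.

\bibitem{GU2} A.~Gogatishvili and T.~\"Unver, New characterization of weighted inequalities involving superposition of Hardy integral operators, arXiv:2406.11298.

\bibitem{GU} A.~Gogatishvili and T.~\"Unver, Weighted inequalities involving two Hardy operators, arXiv:2506.23324.

\bibitem{GE} K.-G.~Grosse-Erdmann, \emph{The Blocking Technique, Weighted Mean Operators and Hardy's Inequality}, Lecture Notes in Math. 1679, Springer, 1998.

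\bibitem{HS} H.~P.~Heinig and G.~Sinnamon, Mapping properties of integral averaging operators, \emph{Studia Math.} 129 (1998), 157--177.

\bibitem{Ka} S.~Karlin, \emph{Total Positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem{KP} M.~K\v repela and L.~Pick, Weighted inequalities for iterated Copson integral operators, \emph{Studia Math.} 253 (2020), 163--197.

\bibitem{Oi} R.~Oinarov, Two-sided norm estimates for certain classes of integral operators, \emph{Proc. Steklov Inst. Math.} 204 (1994), 205--214.

\bibitem{PS} D.~V.~Prokhorov and V.~D.~Stepanov, Weighted inequalities for quasilinear integral operators on the semi-axis and applications to Lorentz spaces, \emph{Sb. Math.} 207 (2016), 1159--1186.

\bibitem{SU} V.~D.~Stepanov and E.~P.~Ushakova, Weighted estimates for integral operators with monotone kernels on a half-axis (Russian), \emph{Sibirsk. Mat. Zh.} 45 (2004), no.~6.

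\bibitem{Un} T.~\"Unver, Embeddings between weighted Ces\`aro function spaces, arXiv:1909.00977.

\end{thebibliography}

\end{document}
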